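\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\def\R{\mathbb{R}}
\def\T{^{\sf T}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Rigid tensegrity polygons and triangulations}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
A tensegrity polygon has cables along its sides and struts along some
of its diagonals. We prove that it is infinitesimally rigid in every
strictly convex position if and only if each triangulation of the
polygon uses at least one strut. The same condition characterizes
rigidity, universal rigidity, and the existence of a nonzero proper
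stress in every strictly convex position, and it can be tested in cubic
time. This solves in full a problem going back to Roth and Whiteley,
which Geleji and Jord\'an solved for the minimum number of struts. For
polygons made of bars, we show that the recognition problems raised by
Connelly, Jackson, Tanigawa and Zhang are coNP-hard.
\end{abstract}

\section{Introduction}

This paper is about frameworks on the vertices of a convex polygon
whose rigidity follows from convexity alone, whatever the shape of the
polygon. We determine all such frameworks with cables on the boundary
and struts inside. We also show that no comparable description can be
expected when every member is a bar.

\medskip

{\bf Tensegrity polygons.} Let $V=\{1,\dots,n\}$, $n\ge4$, be ordered
cyclically. Pairs of consecutive vertices are {\it sides}, and the
other pairs are {\it diagonals}. A {\it convex realization} is a map
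$p:V\to\R^2$ such that $p_1,\dots,p_n$ are the vertices of a strictly
convex polygon, in this order. Suppose that some pairs, the {\it
members}, are labeled as cables, struts or bars. A map $q:V\to\R^D$
$(D\ge2)$ is {\it admissible} if, compared with $p$, no cable is
longer, no strut is shorter, and each bar has the same length. The
realization $p$ is {\it universally rigid} if every admissible $q$ is
congruent to $p$. It is {\it globally rigid} if this holds for $D=2$,
and {\it rigid} if it holds for $D=2$ and all $q$ near $p$.

The {\it strain} of a velocity field $v:V\to\R^2$ on the pair $ij$ is
\[
e_{ij}(v)=\ip{p_i-p_j}{v_i-v_j}.
\]
The field is {\it trivial} if all its strains vanish. It is an {\it
infinitesimal flex} if its strain is nonpositive on cables, nonnegative
on struts and zero on bars. We call $p$ {\it infinitesimally rigid} if
every infinitesimal flex is trivial; this implies that $p$ is rigid
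\cite{RW}. A {\it stress} assigns real numbers $\omega_{ij}$ to the
members so that $\sum_j\omega_{ij}(p_j-p_i)=0$ for each $i$. It is {\it
proper} if it is nonnegative on cables and nonpositive on struts, and
{\it strictly proper} if these inequalities are all strict.

For a set $S$ of diagonals, the {\it tensegrity polygon} $G(S)$ has the
sides as cables and the elements of $S$ as struts. It is {\it robust}
if all its convex realizations are infinitesimally rigid. There are two
classical examples (see \cite{GS,RW,C}):
\begin{quote}
{\it Cauchy polygons:} the struts join $i$ to $i+2$ for $1\le i\le n-2$;\\
{\it Gr\"unbaum polygons:} the struts join $1$ to $3,\dots,n-1$, and $2$ to $n$.
\end{quote}
Roth and Whiteley \cite{RW} found further examples, and the problem of
describing the robust polygons goes back to their paper of 1981.
Connelly \cite{C} proved that a convex realization of $G(S)$ with a
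strictly proper stress is universally rigid, but this does not tell us
for which $S$ the stress exists. A robust polygon has at least $n-2$
struts. Geleji and Jord\'an \cite{GJ} characterized those with exactly
$n-2$, by what they call the unique interval property, and thereby
answered questions of Roth and Whiteley and of Connelly. Connelly,
Jackson, Tanigawa and Zhang \cite{CJTZ} gave another characterization
in this case, and analyzed the polygons that are minimally
$3$-connected. To our knowledge, no characterization for arbitrary $S$
was known.

\medskip

{\bf Blocking sets.} A {\it triangulation} is a maximal set of pairwise
noncrossing diagonals. A set of diagonals is {\it blocking} if it meets
every triangulation. We prove the following.
\begin{enumerate}
\item[(1)] $G(S)$ is robust if and only if $S$ is blocking. The answer
    is the same if we ask for rigidity, for universal rigidity, or for
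    a nonzero proper stress in every convex realization (Theorem
    \ref{THM:MAIN}).

\item[(2)] If a convex polygon is moved to a noncongruent position, in
    any dimension, and no side gets longer, then all diagonals of some
    triangulation get strictly shorter. Every triangulation occurs in
    this way as the exact set of shortened diagonals (Theorems
    \ref{THM:SHORT} and \ref{THM:EXACT}).
\end{enumerate}
Statement (2) extends Cauchy's arm lemma, and (1) is derived from it.
It follows that robustness can be tested in $O(n^3)$ time. The general
case does not reduce to the one treated in \cite{GJ}: a robust polygon
can have $n(n-1)/6$ struts, none of which can be removed. We also
determine all ways of putting cables on the face diagonals of a
$3$-polytope that make it infinitesimally rigid in every convex
realization.

Blocking sets of minimum size, which is $n-2$, were classified by Ali,
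Chia, Trao and Kilicman \cite{ACTK} and by Keller and Stein \cite{KS},
as a problem on geometric graphs. By (1), these papers and \cite{GJ}
describe the same family.

\medskip

{\bf Braced polygons.} In a {\it braced polygon} the members are again
the sides and some diagonals, but all of them are bars. Connelly,
Jackson, Tanigawa and Zhang \cite{CJTZ} raise the problem of deciding
whether all convex realizations of a braced polygon are rigid in one of
four senses: infinitesimally, globally, universally, or {\it convexly}.
The last means that every admissible convex realization is congruent to
the given one. They show that the first and last of these problems are
equivalent, and they treat minimally $3$-connected polygons and
polygons with at most seven vertices. By (1), it is enough that the
diagonal bars form a blocking set. However:
\begin{enumerate}
\item[(3)] Each of the four problems is coNP-hard (Theorem
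    \ref{THM:HARD}).
\end{enumerate}
So unless $\text{NP}=\text{coNP}$, none of these four classes has a
good characterization.

\section{Stress matrices}

\subsection{Strains and distortions}

Fix a convex realization $p$. The trivial velocity fields are the
infinitesimal isometries of the plane, restricted to the points $p_i$.
We need the following standard fact.

\begin{lemma}\label{LEM:ISO}
Let $H$ be a graph on $V$ built from a single edge by repeatedly adding
a new vertex joined to two old ones. Then the strains on the edges of
$H$ can be prescribed arbitrarily, and they determine the velocity
field up to a trivial field. In particular, this holds for the graph
formed by the sides and a triangulation.
\end{lemma}

\begin{proof}
The assertion is clear for a single edge. No three of the points are
collinear, so the velocity of each new vertex is subject to two
independent linear equations. A triangulated polygon can be built in
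the required way, one triangle at a time.
\end{proof}

To handle finite and infinitesimal motions together, we call a function
$d$ on the pairs of vertices a {\it distortion} of $p$ if
\begin{equation}\label{EQ:DIST}
d_{ij}=e_{ij}(v)+|w_i-w_j|^2
\end{equation}
for some $v:V\to\R^2$ and $w:V\to\R^D$. The strain of any velocity
field is a distortion (take $w=0$). So is the function
$|q_i-q_j|^2-|p_i-p_j|^2$ for any $q:V\to\R^D$ (take $v=-p$ and $w=q$).
The restriction of a distortion to a subset of $V$ is a distortion of
the corresponding smaller polygon.

A {\it stress matrix} of $p$ is a symmetric $V\times V$ matrix $M$ with
\begin{equation}\label{EQ:STRESS}
\sum_jM_{ij}=0,\qquad \sum_jM_{ij}p_j=0\qquad(i\in V).
\end{equation}
A stress $\omega$ gives such a matrix, with $M_{ij}=-\omega_{ij}$ on
members and $M_{ij}=0$ on the other pairs. The nullspace of a stress
matrix contains the vector $(f(p_i):i\in V)$ for every affine function
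$f$, and it contains nothing else precisely when the corank is $3$.
Since the row sums of $M$ vanish, we have
$x\T My=-\sum_{i<j}M_{ij}(x_i-x_j)(y_i-y_j)$ for $x,y\in\R^V$. Applying
this to each coordinate and using \eqref{EQ:STRESS}, we see that the
distortion \eqref{EQ:DIST} satisfies
\begin{equation}\label{EQ:ENERGY}
-\sum_{i<j}M_{ij}d_{ij}=\sum_{i,j}M_{ij}\ip{w_i}{w_j}.
\end{equation}

\subsection{Cauchy polygons}

The two lemmas of this section are essentially due to Connelly
\cite{C}. We include proofs in the form we need.

\begin{lemma}\label{LEM:CAUCHY}
Every convex realization with $n\ge4$ has a positive semidefinite
stress matrix of corank $3$ that is negative on the sides, positive on
the diagonals $\{i,i+2\}$ $(1\le i\le n-2)$, and zero on the other
diagonals.
\end{lemma}

\begin{proof}
For $n=4$, the coefficients of the affine dependency $\lambda$ among
the four points alternate in sign, and we take $\lambda\lambda\T$.

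Let $n\ge5$. By induction we have such a matrix $M'$ for the polygon
$1,\dots,n-2,n$, and such a matrix $M''$ for the quadrilateral
$n-3,n-2,n-1,n$. Extend both by zeros. On the pair $\{n-3,n\}$ the
matrix $M'$ is positive and $M''$ is negative, so $M=M'+cM''$ vanishes
there for some $c>0$. Then $M$ is a positive semidefinite stress
matrix, and it has the required sign on every pair except possibly
$\{n-2,n\}$. Row $n$ of \eqref{EQ:STRESS} reads
\[
M_{n,n-2}(p_{n-2}-p_n)=-M_{n,1}(p_1-p_n)-M_{n,n-1}(p_{n-1}-p_n).
\]
By convexity, some linear function is positive on all vectors
$p_j-p_n$ $(j\ne n)$. Applying it, we get $M_{n,n-2}>0$.

A vector in the nullspace of $M$ lies in the nullspaces of $M'$ and
$M''$, so it is given by an affine function on each of the two
polygons. These share three noncollinear vertices. Hence the two
functions agree, and $M$ has corank $3$.
\end{proof}

\begin{lemma}\label{LEM:EAR}
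Let $n\ge4$, and let $d$ be a distortion that is nonpositive on the
sides and not identically zero. Then $d_{i,i+2}<0$ for some
$1\le i\le n-2$.
\end{lemma}

\begin{proof}
Assume that all these values are nonnegative, and apply
\eqref{EQ:ENERGY} to the matrix $M$ of Lemma \ref{LEM:CAUCHY}. Each
term $-M_{ij}d_{ij}$ on the left is nonpositive, while the right side
is nonnegative. So $d$ vanishes on the sides and on the diagonals
$\{i,i+2\}$ $(1\le i\le n-2)$, and each coordinate of $w$ is in the
nullspace of $M$. Thus $w_i=Lp_i+b$ for some matrix $L$ and vector $b$,
and $d$ is the strain of the field $v_i+L\T Lp_i$. Lemma \ref{LEM:ISO},
applied to the graph in which each vertex is joined to the two
preceding ones, shows that this field is trivial. So $d=0$, a
contradiction.
\end{proof}

\section{Tensegrity polygons}

\subsection{Shortened diagonals}

Lemma \ref{LEM:EAR} allows the sides to shrink. This makes it possible
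to cut the polygon along the shortened diagonal and use the lemma
again.

\begin{theorem}\label{THM:SHORT}
Let $d$ be a distortion of a convex realization that is nonpositive on
the sides and not identically zero. Then there is a triangulation $T$
such that $d_{ij}<0$ for all $ij\in T$.
\end{theorem}

\begin{proof}
We use induction on $n\ge3$. For a triangle, take $T=\emptyset$. For
$n\ge4$, Lemma \ref{LEM:EAR} gives an $i$ with $d_{i,i+2}<0$. Delete
the vertex $i+1$. The restriction of $d$ to the remaining polygon is
nonpositive on its sides, and it is nonzero on the new side
$\{i,i+2\}$. By induction it is negative on a triangulation of that
polygon. Adding the diagonal $\{i,i+2\}$ gives $T$.
\end{proof}

No triangulation can be left out of this statement.

\begin{theorem}\label{THM:EXACT}
For every triangulation $T$ there are a convex realization $p$ and a
velocity field $v$ whose strain is zero on the sides, negative on $T$,
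and positive on all other diagonals. Moreover, there is a smooth family
$q(t)$ of convex realizations, defined for $t$ near $0$, with constant
side lengths and with $q(0)=p$ and $q'(0)=v$.
\end{theorem}

\begin{proof}
We construct $p$ and $v$ by induction on $n\ge3$, starting with any
triangle and $v=0$. Let $n\ge4$. Choose a vertex $x$ whose two
neighbors $a$ and $b$ on the boundary satisfy $ab\in T$. Take $p$ and
$v$ for the polygon on $V\setminus\{x\}$ and its triangulation
$T\setminus\{ab\}$. By Lemma \ref{LEM:ISO}, some field on this polygon
has negative strain on $ab$ and zero strain on its other sides. Add a
small positive multiple of this field to $v$. The signs on the
diagonals of the smaller polygon do not change, and now $e_{ab}(v)<0$.

After a similarity, we may assume that $p_a=(-1,0)$ and $p_b=(1,0)$,
and that the other points lie in the open upper halfplane. After adding
a trivial field, we may assume that $v_a=(\eps,0)$ and $v_b=(-\eps,0)$,
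where $\eps>0$. For $h>0$, put
\[
p_x=(0,-h),\qquad v_x=(0,-\eps/h).
\]
Then $e_{ax}(v)=e_{bx}(v)=0$. If $j\notin\{a,b,x\}$ and
$p_j=(\xi,\eta)$, then $\eta>0$, and so
\[
e_{xj}(v)=\ip{p_j-p_x}{v_j}+\frac{\eps(\eta+h)}{h}\to+\infty
\qquad(h\to0).
\]
For small $h$ the realization is strictly convex and all these strains
are positive. This completes the induction.

By Lemma \ref{LEM:ISO}, the map taking a realization to its squared
side lengths has a surjective differential at $p$. So its level set
through $p$ is a smooth manifold near $p$, and $v$ is a tangent vector
of this manifold. This gives $q(t)$.
\end{proof}

\subsection{Robust polygons}

\begin{theorem}\label{THM:MAIN}
For a set $S$ of diagonals of an $n$-gon $(n\ge4)$, the following are
equivalent:
\begin{enumerate}
\item[\rm(a)] $S$ meets every triangulation;
\item[\rm(b)] every convex realization of $G(S)$ is infinitesimally rigid;
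\item[\rm(c)] every convex realization of $G(S)$ is universally rigid;
\item[\rm(d)] every convex realization of $G(S)$ is rigid;
\item[\rm(e)] every convex realization of $G(S)$ has a strictly proper
    stress whose matrix is positive semidefinite of corank $3$;
\item[\rm(f)] every convex realization of $G(S)$ has a nonzero proper
    stress.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $p$ be a convex realization. By Theorem
\ref{THM:SHORT}, a distortion that is nonpositive on the sides and
nonnegative on $S$ vanishes identically. Applied to the strain of an
infinitesimal flex, this gives (b). Applied to
$|q_i-q_j|^2-|p_i-p_j|^2$ for an admissible $q$, it gives (c).

Assume (b). Consider the linear functions $-e_{ij}$ for the cables and
$e_{ij}$ for the struts. If all of them are nonnegative at some $v$,
then all of them vanish at $v$. By Stiemke's theorem of the
alternative, a linear combination of them with positive coefficients
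is identically zero. In other words, there is a strictly proper stress.
Connelly \cite{C} proved that if a stress on a strictly convex polygon
is positive on the sides and negative on the other members, then its
matrix is positive semidefinite of corank $3$. This gives (e).

Clearly (c) implies (d), and (e) implies (f). It remains to show that
(d) and (f) both fail if some triangulation $T$ is disjoint from $S$.
Take $p$, $v$ and $q(t)$ from Theorem \ref{THM:EXACT}. For small $t>0$,
the realization $q(t)$ is admissible, and the diagonals in $T$ are
shorter than in $p$. So $p$ is not rigid. If $\omega$ is a proper
stress of $p$, then equilibrium gives
\[
0=\sum_{ij}\omega_{ij}e_{ij}(v)=\sum_{ij\in S}\omega_{ij}e_{ij}(v).
\]
Since $\omega_{ij}\le0$ and $e_{ij}(v)>0$ on $S$, the stress vanishes
on $S$. The two sides at a vertex are not parallel, so it vanishes on
the sides as well.
\end{proof}

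Much of the earlier work \cite{GS,RW,CW} concerns polygons with bars on
the boundary and cables inside. The answer for these is the same.

\begin{corollary}\label{COR:CABLED}
The polygon with bars on the sides and cables on $S$ is rigid in every
convex realization if and only if $S$ is blocking. In this case every
convex realization is infinitesimally rigid.
\end{corollary}

\begin{proof}
If $v$ is an infinitesimal flex of this framework, then $-v$ is an
infinitesimal flex of $G(S)$. So $v$ is trivial if $S$ is blocking. If
$S$ misses a triangulation, then the realizations $q(t)$ of Theorem
\ref{THM:EXACT} with small $t<0$ are admissible and not congruent to
$p$.
\end{proof}

\begin{remark}\label{REM:DENSE}
Let $n=3k+1$. Define the {\it span} of a pair as the number of sides in
the shorter of the two boundary arcs between its vertices, and let $S$
consist of the $n(n-1)/6$ diagonals of span greater than $k$.

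This set is blocking. Suppose that a triangulation misses $S$, and take
a diagonal of it with the largest span $s\le k$. The triangle on the
side of its longer arc cuts the boundary into arcs with $s$, $s'$ and
$s''$ sides, where $s'\ge s''\ge1$. Since $s'+s''\ge2k+1$, we have
$s'>k$. So this triangle has an edge of span $\min(s',s+s'')>s$, a
contradiction.

No proper subset of $S$ is blocking. For $ij\in S$, both arcs between
$i$ and $j$ have at most $2k$ sides, so each can be split into two arcs
with at most $k$ sides. This leads to a triangulation that meets $S$ in
$ij$ only. Thus $G(S)$ is a minimal robust polygon, and for $k\ge2$ it
has more than $n-2$ struts.
\end{remark}

\subsection{Algorithm}

Condition (a) can be checked by the usual dynamic program for
triangulations \cite{K}.

\begin{alg}[Robustness]~

{\it Input:} a set $S$ of diagonals of an $n$-gon.

{\it Output:} a triangulation disjoint from $S$, or the conclusion that
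$G(S)$ is robust.
\end{alg}

Process the pairs $i<j$ in increasing order of $j-i$. Mark the pair if
$j=i+1$, or if $ij\notin S$ and there is an $l$ with $i<l<j$ such that
$il$ and $lj$ are marked. By induction, a pair with $j>i+1$ is marked
exactly when $ij\notin S$ and the polygon $i,i+1,\dots,j$ has a
triangulation disjoint from $S$. If $\{1,n\}$ is marked, the stored
choices of $l$ give the required triangulation. Otherwise $G(S)$ is
robust by Theorem \ref{THM:MAIN}. The running time is $O(n^3)$.

\subsection{Convex polytopes}

Strains and infinitesimal rigidity are defined in $\R^3$ just as in the
plane. The reduction of the next statement to the individual faces
follows Roth and Whiteley \cite{RW,W}. We use two known theorems. By
Alexandrov's theorem \cite{A,W}, the edges of a convex $3$-polytope,
together with a triangulation of each face by diagonals, form an
infinitesimally rigid bar framework. This framework has $3n-6$ bars, so
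their strains can be prescribed arbitrarily. By a theorem of Barnette
and Gr\"unbaum \cite{BG}, the shape of one face of a $3$-polytope of
given combinatorial type can be any strictly convex polygon, with any
prescribed cyclic labeling.

\begin{corollary}\label{COR:POLYTOPE}
Given a combinatorial type of convex $3$-polytope, put bars on the
edges and cables on some diagonals of the faces. The framework is
infinitesimally rigid for every convex polytope of this type if and
only if the cables form a blocking set in each face with at least four
vertices.
\end{corollary}

\begin{proof}
The strains within a face depend only on the orthogonal projections of
the velocities to the plane of the face. If the condition holds, then
by Corollary \ref{COR:CABLED} an infinitesimal flex has zero strain on
all diagonals of all faces. By Alexandrov's theorem it is trivial.

Suppose that the cables in a face $F$ with at least four vertices miss
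a triangulation $T$. Take $p$ and $v$ from Theorem \ref{THM:EXACT}, and
realize the polytope so that $F$ has the shape $p$. Triangulate the
other faces arbitrarily. Choose a field in $\R^3$ with strain
$e_{ij}(-v)$ on $T$ and zero strain on all other edges of this
triangulated surface. By Lemma \ref{LEM:ISO}, its strain equals that of
$-v$ on every pair in $F$, and is zero on every pair in any other face.
So it is a nontrivial infinitesimal flex.
\end{proof}

\section{Braced polygons}

\subsection{Sign vectors and pockets}

Let $A$ be a matrix with $k$ columns and with entries in $\{0,1,-1\}$.
A nonzero vector $\sigma\in\{0,1,-1\}^k$ {\it balances} $A$ if, for
each row $r$, the numbers $A_{rj}\sigma_j$ $(1\le j\le k)$ are either
all zero or include both $1$ and $-1$. Deciding whether such a vector
exists is the complement of the recognition problem for $L$-matrices,
and its hardness is due to Klee, Ladner and Manber \cite{KLM}. Here is
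a short proof of the version we use.

\begin{lemma}\label{LEM:NP}
It is NP-hard to decide whether $A$ has a balancing vector. This
remains so if each row has at least two nonzero entries and the
negative of each row is also a row.
\end{lemma}

\begin{proof}
Take a formula in conjunctive normal form, with nonempty clauses in
which no variable is repeated. Use one column for each variable $x_j$
and two more columns $s$ and $t$. Writing rows as linear forms, take
$s-t$, the forms $x_j+s-t$, and for each clause the form
$\sum\pm x_j-t$, where the sum is over the literals of the clause and
negated variables get a minus sign.

For a balancing vector the first row forces $\sigma_s=\sigma_t$. If
this value were $0$, the rows of the second kind would force
$\sigma=0$. So up to a global sign, $\sigma_s=\sigma_t=1$. The rows of
the first two kinds are then satisfied, and the row of a clause is
satisfied exactly when one of its literals has value $1$. Hence a
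balancing vector exists if and only if the formula is satisfiable.
Adding the negatives of all rows does not change the balancing vectors.
\end{proof}

From a matrix $A$ with these two properties we build a braced polygon
$G_A$. Start with a polygon, the {\it frame}, having one side for each
row and one side for each column of $A$. Join every two frame vertices
by a bar. Next insert new vertices into the cyclic order between the
ends of each frame side. We call these vertices a {\it pocket}, and the
frame side its {\it base}.
\begin{itemize}
\item The pocket of column $j$ has two vertices $j^+$ and $j^-$, also
    written $j^{1}$ and $j^{-1}$.
\item The pocket of row $r$ has a vertex $(r,j)$ for each $j$ with
    $A_{rj}\ne0$, in any order. This vertex is joined to $j^{A_{rj}}$
    by a bar, called a {\it link}.
\end{itemize}
All sides of the resulting polygon are bars too. Each pocket has at
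least two vertices, and $G_A$ can be built in polynomial time.

\subsection{From motions to sign vectors}

\begin{lemma}\label{LEM:TOSIGN}
If some convex realization of $G_A$ is not universally rigid, then $A$
has a balancing vector.
\end{lemma}

\begin{proof}
Let $p$ be such a realization, and let $q:V\to\R^D$ be admissible and
not congruent to $p$. We regard $\R^2$ as a subspace of $\R^D$. Since
all distances in the frame are preserved, we may assume that $q=p$ on
the frame. Call a vertex $x$ {\it moved} if $q_x\ne p_x$. Call a vertex
$x$ of a pocket with base $ab$ {\it close} if
\[
|q_x-p_a|\le|p_x-p_a|\quad\text{and}\quad|q_x-p_b|\le|p_x-p_b|.
\]
A pocket vertex that is not close is certainly moved.

\begin{claim}\label{CL:POCKET}
A pocket with a moved vertex has a vertex that is both moved and close.
\end{claim}

Consider the polygon formed by the pocket and the ends $a,b$ of its
base. The distortion $|q_i-q_j|^2-|p_i-p_j|^2$ vanishes on its sides.
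If it vanishes on all pairs of this polygon, every vertex of the pocket
is close. Otherwise take the triangulation given by Theorem
\ref{THM:SHORT}, and let $abx$ be its triangle on the side $ab$. Each
of $xa$ and $xb$ is a side or a shortened diagonal. At least one of
them is a diagonal, since the pocket has at least two vertices. So $x$
is moved and close.

\begin{claim}\label{CL:LINK}
If one end of a link is moved and close, then the other end is not
close.
\end{claim}

Suppose that both ends $x,y$ of a link are close. The segment $p_xp_y$
crosses the bases of their pockets at points $c$ and $c'$, and the
points $p_x,c,c',p_y$ are distinct and occur in this order. The
function $z\mapsto|q_x-z|^2-|p_x-z|^2$ is affine, and it is nonpositive
at both ends of the base containing $c$. So $|q_x-c|\le|p_x-c|$, and
likewise $|q_y-c'|\le|p_y-c'|$. Hence
\[
|q_x-q_y|\le|q_x-c|+|c-c'|+|c'-q_y|\le|p_x-p_y|.
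\]
Since $xy$ is a bar, equality holds throughout. So $q_x-c$ and $c'-q_y$
have the direction of $c-c'$, and the same lengths as $p_x-c$ and
$c'-p_y$. Thus neither $x$ nor $y$ is moved, which proves the claim.

\medskip

Put $\sigma_j=0$ if the pocket of column $j$ has no moved vertex.
Otherwise use Claim \ref{CL:POCKET} to choose $\sigma_j\in\{1,-1\}$ so
that $j^{-\sigma_j}$ is moved and close.

\begin{claim}\label{CL:ROW}
If the pocket of row $r$ has a moved vertex, then $A_{rl}\sigma_l=1$
for some $l$.
\end{claim}

By Claim \ref{CL:POCKET}, some vertex $(r,l)$ is moved and close. By
Claim \ref{CL:LINK}, the vertex $l^{A_{rl}}$ is not close. So it is
moved, whence $\sigma_l\ne0$, and it is different from
$l^{-\sigma_l}$. This means that $A_{rl}=\sigma_l$, as claimed.

\medskip

Some vertex is moved, so $\sigma\ne0$, either by definition or by Claim
\ref{CL:ROW}. Suppose that $A_{rj}\sigma_j=-1$. Then $(r,j)$ is linked
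to $j^{-\sigma_j}$, so it is not close by Claim \ref{CL:LINK}. Hence it
is moved, and Claim \ref{CL:ROW} gives an $l$ with $A_{rl}\sigma_l=1$.
The same argument for the negative of row $r$ shows that if the value
$1$ occurs among the numbers $A_{rj}\sigma_j$, then so does $-1$. Thus
$\sigma$ balances $A$.
\end{proof}

\subsection{From sign vectors to motions}

A balancing vector specifies only the directions in which the column
pockets should move. To make the speeds fit, we interpolate between
degenerate shapes of the row pockets.

\begin{lemma}\label{LEM:TOFLEX}
If $A$ has a balancing vector $\sigma$, then some convex realization of
$G_A$ has a nontrivial infinitesimal flex.
\end{lemma}

\begin{proof}
Realize the frame as a strictly convex polygon, and give its vertices
velocity $0$. Erect a triangle outward on each base, so flat that the
union of the frame and the triangles is a strictly convex polygon. Each
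pocket will be placed in the interior of its triangle, forming a
strictly convex polygon with its base. Any such placement is a convex
realization of $G_A$.

\smallskip

{\bf Column pockets.} Place these arbitrarily, subject to this
condition. Let $\Pi$ be the strictly convex polygon made of the frame,
the column pockets, and the whole triangles belonging to the rows. A
vertex $y$ of a column pocket is joined to a frame vertex by a side of
$\Pi$. Let $\nu_y$ be an outer normal of this side. Then
$\ip{\nu_y}{p_y-z}>0$ for every point $z$ of $\Pi$ off this side. So we
can scale the normals by positive factors to get
\[
\ip{\nu_{j^+}}{p_{j^+}-p_{j^-}}=\ip{\nu_{j^-}}{p_{j^-}-p_{j^+}}.
\]
Put $v_{j^+}=\sigma_j\nu_{j^+}$ and $v_{j^-}=-\sigma_j\nu_{j^-}$. The
three sides incident with $j^+$ or $j^-$ then have zero strain.

\smallskip

{\bf Row pockets.} These are treated independently of each other. Fix a
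row $r$. Let $x_1,\dots,x_m$ be the vertices of its pocket in order,
let $x_0$ and $x_{m+1}$ be the ends of its base, and let $y_i$ be the
other end of the link at $x_i$. Put
\[
g_i(z)=\ip{v_{y_i}}{p_{y_i}-z}.
\]
If $x_i=(r,j)$, then $g_i$ has the constant sign $A_{rj}\sigma_j$ in
the interior of the triangle of row $r$. If all these signs are zero,
then all $v_{y_i}$ vanish; we choose any strictly convex shape and give
each $x_i$ velocity $0$. So assume that both signs $1$ and $-1$ occur.

Divide the base into $m+1$ equal parts. Place $x_i$ at the point $z_i$
obtained by moving the $i$-th division point outward by $h_i$,
perpendicularly to the base, where $h_0=h_{m+1}=0$. The heights are
determined linearly by the numbers
\[
\kappa_i=2h_i-h_{i-1}-h_{i+1}\qquad(1\le i\le m).
\]
We let $\kappa$ range over the simplex
$K=\{\kappa\ge0:\sum_i\kappa_i=\delta\}$. Then $h_1,\dots,h_m$ are
positive, and we fix $\delta>0$ so small that $z_1,\dots,z_m$ lie in
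the interior of the triangle for all $\kappa\in K$. Replacing the
triangle in $\Pi$ by the chain $z_0,\dots,z_{m+1}$ gives a convex
polygon. Its angles at $z_0$ and $z_{m+1}$ are less than $\pi$, and for
$1\le i\le m$ its angle at $z_i$ is less than $\pi$ exactly when
$\kappa_i>0$. As $p_{y_i}$ is a vertex of this polygon outside the
chain, the vector $\ell_i=p_{y_i}-z_i$ points into the interior of the
angle at $z_i$.

Starting with $\tau_0=1$, we can therefore define $\tau_i$ and
$\lambda_i$ successively by
\begin{equation}\label{EQ:CHAIN}
\tau_{i-1}(z_{i-1}-z_i)+\tau_i(z_{i+1}-z_i)=\lambda_i\ell_i
\qquad(1\le i\le m).
\end{equation}
These numbers are uniquely determined and depend continuously on
$\kappa\in K$. The points $z_{i-1}$ and $z_{i+1}$ lie strictly on
opposite sides of the line of the link, so $\tau_i>0$. Moreover,
$\lambda_i>0$ if $\kappa_i>0$, and $\lambda_i=0$ if $\kappa_i=0$.
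Consider the continuous function
\[
R(\kappa)=\sum_{i=1}^m\lambda_i\,g_i(z_i).
\]
At the $i$-th vertex of $K$ it has the sign of $g_i$. So $R$ takes both
signs on $K$, and hence on the relative interior of $K$. Choose
$\kappa$ in the relative interior with $R(\kappa)=0$. The pocket is
then strictly convex.

Define the velocities of $x_1,\dots,x_m$ in turn, by requiring zero
strain on the side $x_{i-1}x_i$ and on the link $x_iy_i$. These are two
independent linear equations, and the second says that
$\ip{v_{x_i}}{\ell_i}=g_i(z_i)$. Since $x_0$ and $x_{m+1}$ have
velocity $0$, \eqref{EQ:CHAIN} gives
\[
\sum_{i=0}^m\tau_i\,e_{x_ix_{i+1}}(v)
=-\sum_{i=1}^m\lambda_i\ip{v_{x_i}}{\ell_i}=-R(\kappa)=0.
\]
So the last side $x_mx_{m+1}$ has zero strain too.

\smallskip

We now have a convex realization and a field with zero strain on every
bar. The field vanishes on the frame, and it is not identically zero
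since $\sigma\ne0$. So it is nontrivial.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{THM:HARD}
It is coNP-hard to decide whether all convex realizations of a given
braced polygon are infinitesimally rigid. The same holds for convex
rigidity, for global rigidity and for universal rigidity.
\end{theorem}

\begin{proof}
We use the standard averaging argument (see \cite{CJTZ}). If a convex
realization $p$ has a nontrivial infinitesimal flex $v$, then for small
$\eps>0$ the realizations $p+\eps v$ and $p-\eps v$ are convex. Their
squared distances differ by $4\eps\,e_{ij}(v)$, so they have the same
bar lengths and are not congruent. Hence $p+\eps v$ is not convexly,
globally or universally rigid.

If $A$ has a balancing vector, then by this observation and Lemma
\ref{LEM:TOFLEX}, the polygon $G_A$ has none of the four properties. If
$A$ has no balancing vector, then by Lemma \ref{LEM:TOSIGN} all convex
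realizations of $G_A$ are universally rigid, and hence globally and
convexly rigid. By the observation they are all infinitesimally rigid
as well. Lemma \ref{LEM:NP} completes the proof.
\end{proof}

\begin{remark}
The polygons $G_A$ have more than $n-2$ diagonal bars. Theorem
\ref{THM:HARD} therefore leaves open the complexity of the four
problems for the braced polygonal circuits of \cite{CJTZ}, which have
exactly $n-2$.
\end{remark}

\end{document}
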